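# Fraïssé limits without heredity: the exact theorem and a K-theoretic obstruction to homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masumoto proved that a Fraïssé category of finitely generated metric structures has a unique limit, homogeneous for *admissible* embeddings. We remove finite generation and give necessary and sufficient conditions for an amalgamation category to have such a limit. We then settle the question he left open: admissibility cannot be dropped, even for classes of C\*-algebras with all embeddings. This disproves the existence part of a theorem stated by Eagle, Farah, Hart, Kadets, Kalashnyk and Lupini; we prove its uniqueness part. We extend Masumoto's theorem on UHF algebras to all Peano continua, all faithful traces and all embeddings, and identify torsion in $K^1$ as the exact obstruction to full homogeneity. Finally, tensor products of prime dimension drop algebras, with all faithful traces and all embeddings, form a Fraïssé class with limit the Jiang–Su algebra.

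## 1. Introduction

### Definitions

As in [M1], a *structure* is a complete metric space with continuous interpretations of the symbols of a fixed language. Our structures are nonempty and separable, and tuples carry the maximum metric. *Atomic formulas* have the form $d(t_1,t_2)$ or $P(t_1,\dots,t_k)$, where the $t_i$ are terms.

Let $\mathcal K$ be a nonempty category of structures and embeddings. We call it a *class* if every embedding between its objects is a morphism. The two basic axioms are the following.

* **JEP.** Any two objects have morphisms into a common object.
* **NAP.** Given morphisms $f_i:A\to B_i$ ($i=1,2$), a tuple $a$ in $A$ and $\varepsilon>0$, there are morphisms $g_i:B_i\to C$ with $d(g_1f_1a,g_2f_2a)<\varepsilon$.

Under these axioms,
$$\partial((A,a),(B,b))=\inf\{d(fa,gb): f:A\to C,\ g:B\to C\text{ in }\mathcal K\}$$
is a pseudometric on the *pointed objects* $(A,a)$, $a\in A^n$. The tuple $a$ need not generate $A$. Let $S_n$ be the associated complete metric space. We consider two further conditions.

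* **(S)** Every $S_n$ is separable.
* **(C)** For every atomic formula $\theta$, the map $(A,a)\mapsto\theta^A(a)$ takes $\partial$-Cauchy sequences to Cauchy sequences.

We call $\mathcal K$ *Fraïssé* if it satisfies JEP, NAP, (S) and (C). For finitely generated objects, (S) is equivalent to the weak Polish property of [M1], since every tuple is part of a generating tuple. Condition (C) is Masumoto's Cauchy continuity property, imposed on all tuples (see Remark 2.4). It is automatic for C\*-algebras, and whenever the symbols have prescribed moduli of uniform continuity.

A *$\mathcal K$-structure* is a structure $M=\overline{\bigcup A_k}$ presented as the limit of a chain of morphisms. Objects are regarded as constant chains. We use Masumoto's notion of admissibility in the form given in [M3, §2]. An embedding $h:\overline{\bigcup A_k}\to\overline{\bigcup B_m}$ is *admissible* if, for all tuples $a$ in $A_k$ and $b$ in $B_m$ and all $\varepsilon>0$, there are morphisms $f:A_k\to C$ and $g:B_m\to C$ with
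$$d(fa_i,gb_j)\le d(ha_i,b_j)+\varepsilon\quad\text{for all }i,j.$$

Embeddings $h,h':A\to M$ are *approximately conjugate* if $h'$ is a pointwise limit of maps $\alpha h$ with $\alpha\in\operatorname{Aut}M$. A $\mathcal K$-structure $M$ is a *limit* of $\mathcal K$ if every object embeds admissibly in $M$, and any two admissible embeddings of an object are approximately conjugate by admissible automorphisms. A *strong limit* of a class is defined by deleting "admissible" everywhere.

A *tracial algebra* is a unital separable C\*-algebra with a distinguished faithful tracial state. Its embeddings are the unital trace-preserving $*$-homomorphisms. We write $\approx$ for approximate unitary equivalence.

### Previous results

Ben Yaacov [BY] proved the metric Fraïssé theorem for hereditary classes. Eagle et al. [E, Theorem 2.8] stated that, without heredity, every Fraïssé class of finitely generated structures has a unique strong limit. Masumoto found a gap in the proposed proof. He proved instead that Fraïssé categories of finitely generated structures have unique limits [M1, Theorems 4.5 and 4.7], and left the stronger statement undecided [M1, Remark 4.8].

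Masumoto's version is used in [JV], while the stronger one is restated in the survey [V, Theorem 2.7]. I know of no earlier proof of it or counterexample to it. A parallel categorical approach is due to Kubiś [K]. Ghasemi's version of it [G] allows arbitrary separable C\*-algebras, but requires a countable dominating subcategory.

UHF algebras are limits of classes of interval algebras [M2]. They are also limits of categories of algebras $C([0,1]^p,M_n)$, where the traces are homeomorphic images of Lebesgue measure and only *diagonalizable* embeddings are allowed [M1, §5].

The Jiang–Su algebra $\mathcal Z$ is the limit of the class of prime dimension drop algebras $Z_{p,q}$ [E, M2, M3]. Masumoto's motivating problem was whether their tensor products also form a Fraïssé class. He passed to categories because embeddings between such products need not be approximately diagonalizable [M1, §1]. Ghasemi [G] handled tensor products with a restricted set of morphisms.

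### New results

**Theorem A.** *Let $\mathcal K$ be a category with JEP and NAP. Its objects need not be finitely generated.*

1. *$\mathcal K$ has a limit if and only if (S) and (C) hold.*
2. *The limit $M$ is unique up to admissible isomorphism, and every $\mathcal K$-structure embeds admissibly in it.*
3. *Suppose $a\in A^n$ generates an object $A$. The embeddings $A\to M$, modulo approximate conjugacy by admissible automorphisms, correspond bijectively to the points of $S_n$ that agree with $a$ on all atomic formulas.*

**Theorem B.**

1. *A class has at most one strong limit, up to isomorphism.*
2. *There is a countable Fraïssé class of finitely generated tracial algebras with no strong limit. Thus the existence assertion of [E, Theorem 2.8] is false.*
3. *There is a Fraïssé class of finite metric spaces whose strong limit exists but is not isomorphic to its limit.*

Let $\nu$ be an infinite supernatural number and $M_\nu$ its UHF algebra, and put $\mathbb Q_\nu=\bigcup_{n\mid\nu}\frac1n\mathbb Z$. A *Peano continuum* is a nonempty compact, connected, locally connected metrizable space. Let $\mathcal X$ be any family of Peano continua containing $[0,1]$. Let $\mathcal P_\nu(\mathcal X)$ be the class of all $(C(X,M_n),\tau)$ with $X\in\mathcal X$, $n\mid\nu$ and $\tau$ faithful, with **all** embeddings as morphisms. Infinite-dimensional spaces are allowed, although their algebras are not finitely generated.

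**Theorem C.**

1. *$\mathcal P_\nu(\mathcal X)$ is Fraïssé, with limit $M_\nu$.*
2. *For each object, the embeddings $(C(X,M_n),\tau)\to M_\nu$, modulo approximate conjugacy, are in bijection with*
$$\operatorname{Hom}\bigl(\operatorname{Tor}K^1(X),\ \mathbb Q/\mathbb Q_\nu\bigr).$$
*The admissible embeddings form exactly one of these classes.*
3. *$\mathcal P_\nu(\mathcal X)$ has a strong limit if and only if $K^1(X)$ has no $p$-torsion whenever $X\in\mathcal X$ and $p$ is a prime with $p^\infty\nmid\nu$. In particular, for the family of all Peano continua, a strong limit exists exactly when $M_\nu$ is the universal UHF algebra.*

**Theorem D.** *Consider the class of all algebras*
$$C(X_0)\otimes Z_{p_1,q_1}\otimes\dots\otimes Z_{p_r,q_r}$$
*with arbitrary faithful traces and all embeddings. Here $\gcd(p_i,q_i)=1$, and $X_0$ is a Peano continuum with $K^1(X_0)=0$, for example a point. This class is Fraïssé, and $\mathcal Z$ is both its limit and its strong limit.*

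Theorems A, B and C(1) use no classification theory. Theorems C(2), C(3) and D use the classification of embeddings in [CGSTW]. In particular, Theorem D does not give a new proof that $\mathcal Z\otimes\mathcal Z\cong\mathcal Z$.

## 2. Proof of Theorem A

Throughout this section $\mathcal K$ has JEP and NAP. We treat $S_n$ as a space of types, in the spirit of [BY]. This replaces the calculus of approximate isomorphisms in [M1].

A morphism $f:A\to B$ gives $\partial((A,a),(B,fa))=0$. Hence a tuple $x$ in the union of a chain has a well-defined *type* $\operatorname{tp}x\in S_n$. The map $\operatorname{tp}$ is 1-Lipschitz, so it extends to tuples in the completion. Deleting, repeating or permuting coordinates induces 1-Lipschitz maps between the spaces $S_n$, and these commute with $\operatorname{tp}$. We write $p|_r$ for restriction to the first $r$ coordinates.

**Lemma 2.1.** *An embedding $h$ between $\mathcal K$-structures is admissible if and only if it preserves types.*

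*Proof.* If $h$ is admissible, then $\partial(\operatorname{tp}a,\operatorname{tp}b)\le d(ha,b)$ for $a\in A_k^n$ and $b\in B_m^n$. Letting $b\to ha$ gives $\operatorname{tp}a=\operatorname{tp}ha$. By continuity this holds for all tuples.

Conversely, suppose $h$ preserves types, and let $a,b,\varepsilon$ be as in the definition. Choose $m'\ge m$ and $b'$ in $B_{m'}$ with $d(ha,b')<\varepsilon/2$. Then $\partial(\operatorname{tp}a,\operatorname{tp}b')<\varepsilon/2$, so there are morphisms $f:A_k\to C$ and $g:B_{m'}\to C$ with $d(fa,gb')<\varepsilon/2$. Now
$$d(fa_i,gb_j)\le\varepsilon/2+d(b'_i,b_j)\le\varepsilon+d(ha_i,b_j).\qquad\square$$

Consequently admissibility is preserved by compositions, inverses and pointwise limits.

If (C) holds, each atomic formula $\theta$ extends to a continuous function on $S_n$. By continuity, $\theta^M(x)=\theta(\operatorname{tp}x)$ in every $\mathcal K$-structure $M$. So any type-preserving map between $\mathcal K$-structures is an admissible embedding.

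Condition (C) also implies that the completion $M$ of *every* chain is a structure. Predicates extend by $x\mapsto P(\operatorname{tp}x)$. For a function symbol $F$, put $\theta(x,y)=d(F(x),F(y))$. The function $\theta(\operatorname{tp}(x,y))$ is continuous on $M^n\times M^n$ and vanishes on the diagonal. Thus $F$ takes Cauchy sequences in the union of the chain to Cauchy sequences, and so extends continuously.

Call a $\mathcal K$-structure $M$ *rich* if the following holds for all $r,s\ge0$:

> For $x\in M^r$, $p\in S_{r+s}$ and $\eta>\partial(p|_r,\operatorname{tp}x)$, there is $z\in M^{r+s}$ with $\operatorname{tp}z=p$ and $d(z|_r,x)<\eta$.

Distances between empty tuples are $0$. Call $M$ *almost rich* if this holds with $\operatorname{tp}z$ only required to be arbitrarily close to $p$.

**Lemma 2.2.** *An almost rich $\mathcal K$-structure is rich.*

*Proof.* Choose $\eta'$ with $\partial(p|_r,\operatorname{tp}x)<\eta'<\eta$, and $\varepsilon_k>0$ with $\sum\varepsilon_k<\eta-\eta'$. Find $z_1$ with $d(z_1|_r,x)<\eta'$ and $\partial(\operatorname{tp}z_1,p)<\varepsilon_1$. Inductively apply almost richness to the whole tuple $z_k$. This gives $z_{k+1}$ with $d(z_{k+1},z_k)<\varepsilon_k$ and $\partial(\operatorname{tp}z_{k+1},p)<\varepsilon_{k+1}$. Take $z=\lim z_k$. $\square$

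**Lemma 2.3.** *Assume (C). Let $M,N$ be $\mathcal K$-structures with $N$ rich. Suppose $x\in M^n$ and $y\in N^n$ have the same type, and let $\varepsilon>0$. Then there is an admissible embedding $h:M\to N$ with $d(hx,y)<\varepsilon$. If $M$ is also rich, $h$ can be chosen surjective.*

*Proof.* Fix $\varepsilon_k>0$ with $\sum\varepsilon_k<\varepsilon$. Starting from $x^0=x$ and $y^0=y$, we build tuples $x^k,y^k$ of length $n+k$ with equal types.

In a forward step, append a point to $x^k$ to get $x^{k+1}$. Richness of $N$ gives $y^{k+1}$ of the same type, whose first $n+k$ coordinates are within $\varepsilon_k$ of $y^k$. If $M$ is rich, alternate with the symmetric backward steps. Let the appended points run through countable dense sets, each point occurring infinitely often.

Each coordinate converges, which gives sequences $(\xi_i)$ in $M$ and $(\zeta_i)$ in $N$. Corresponding finite subtuples have equal types. The first sequence is dense, and so is the second if backward steps were used. Hence $\xi_i\mapsto\zeta_i$ extends to a type-preserving isometry $h$, which is onto in the latter case. Finally, $d(hx,y)\le\sum\varepsilon_k$. $\square$

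**Sufficiency.** Assume (S) and (C). For each $n$ fix a countable dense family of pointed objects. We build a chain $(A_k)$, choosing a countable dense subset of each term as it is built.

A *task* consists of an $r$-tuple $a$ from the dense subset of some $A_m$, a pointed object $(B,b)$ of length at least $r$ from our families, and a rational $\eta>\partial((B,b|_r),(A_m,a))$. At any stage $k\ge m$ we can perform this task: by the definition of $\partial$, there are morphisms $A_k\to A_{k+1}$ and $g:B\to A_{k+1}$ with $d(gb|_r,a)<\eta$ in $A_{k+1}$.

There are countably many tasks, so we can perform them all. By density the resulting $\mathcal K$-structure $M$ is almost rich, hence rich. By Lemmas 2.1 and 2.3 it is a limit. Using tasks with $r=0$, we may also arrange that any prescribed object has a morphism into some $A_k$.

**Necessity.** Let $M=\overline{\bigcup A_k}$ be a limit. We first prove:

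> $(*)$ If $x\in M^r$ and $\eta>\partial(\operatorname{tp}x,(B,b))$, there is an admissible $e:B\to M$ with $d(eb,x)<\eta$.

Put $c=\partial(\operatorname{tp}x,(B,b))$ and choose $\delta>0$ with $c+3\delta<\eta$. Take $a$ in some $A_m$ with $d(a,x)<\delta$. There are morphisms $f:A_m\to C$ and $g:B\to C$ with $d(fa,gb)<c+\delta$. Let $j:C\to M$ be admissible. Both $jf$ and the inclusion of $A_m$ are admissible. So, after composing $j$ with an admissible automorphism, we have $d(jfa,a)<\delta$. Then $e=jg$ satisfies $(*)$.

Pointed objects are dense in $S_{r+s}$, so $(*)$ shows that $M$ is almost rich, hence rich. In particular $S_n=\operatorname{tp}(M^n)$, which proves (S).

Let $(B_k,b_k)$ be a Cauchy sequence. Its limit is $\operatorname{tp}x$ for some $x\in M^n$. By $(*)$ there are embeddings $e_k:B_k\to M$ with $e_kb_k\to x$. Then $\theta^{B_k}(b_k)=\theta^M(e_kb_k)\to\theta^M(x)$ for every atomic $\theta$. This proves (C), and hence part (1).

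**Parts (2) and (3).** We have just shown that every limit is rich, so (2) follows from Lemma 2.3.

For (3), send $h$ to $\operatorname{tp}(ha)$. This point agrees with $a$ on atomic formulas, and it is invariant under approximate conjugacy by admissible automorphisms. If $\operatorname{tp}(ha)=\operatorname{tp}(h'a)$, Lemma 2.3 gives admissible automorphisms with $\alpha_kha\to h'a$. Since $a$ generates $A$, we get $\alpha_kh\to h'$ pointwise. Finally, suppose $p$ agrees with $a$ on atomic formulas, and choose $x\in M^n$ of type $p$. The map $t(a)\mapsto t(x)$, for terms $t$, extends to an embedding $A\to M$. $\square$

**Remark 2.4.** If symbols are merely continuous, the continuity axiom must be imposed on all tuples. Let $A_k=\{1,\frac12,\dots,\frac1k\}\subset\mathbb R$, with the predicate $P(t)=1/t$. This class has JEP, NAP and (S). For each $n$ there are only finitely many generating $n$-tuples, at positive mutual distances, so Cauchy continuity holds for generating tuples. But there is no limit, because $P$ does not extend continuously to $0$.

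## 3. Strong limits: Theorem B(1) and B(3)

Call a structure *flexible* if each of its self-embeddings is a pointwise limit of automorphisms. UHF algebras are flexible, since their unital endomorphisms are approximately inner. The next lemma is Elliott's intertwining argument.

**Lemma 3.1.** *Two flexible structures that embed in each other are isomorphic.*

*Proof.* Let $\varphi:M\to N$ and $\psi:N\to M$ be embeddings. By flexibility we can inductively choose $\varphi_k\in(\operatorname{Aut}N)\varphi$, $\psi_k\in(\operatorname{Aut}M)\psi$, and increasing finite sets $F_k\subset M$, $G_k\subset N$ with dense unions, so that $\varphi_kF_k\subset G_k$, $\psi_kG_k\subset F_{k+1}$, and
$$d(\psi_k\varphi_kx,x)<2^{-k}\ \ (x\in F_k),\qquad d(\varphi_{k+1}\psi_ky,y)<2^{-k}\ \ (y\in G_k).$$
Then $d(\varphi_{k+1}x,\varphi_kx)<2^{1-k}$ on $F_k$. So $\varphi_k$ converges pointwise to an embedding $\Phi$. Each $y\in G_k$ is within $3\cdot2^{-k}$ of $\Phi\psi_ky$. Thus $\Phi$ has dense range, and is onto by completeness. $\square$

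**Lemma 3.2.** *A strong limit $N$ of a class $\mathcal K$ is flexible, and every $\mathcal K$-structure embeds in $N$.*

*Proof.* On each term of the chain defining $N$, a self-embedding is approximately conjugate to the inclusion. This gives flexibility.

Given $M=\overline{\bigcup A_k}$, choose embeddings $e_k:A_k\to N$ and increasing finite sets $F_k\subset A_k$ with dense union. Composing successively with automorphisms, arrange that $d(e_{k+1}a,e_ka)<2^{-k}$ for $a\in F_k$. Then $\lim e_k$ exists on $\bigcup A_k$ and extends to an embedding of $M$. $\square$

These two lemmas prove Theorem B(1). Together with Theorem A(2) they also give the following.

**Corollary 3.3.** *If a Fraïssé class has a flexible limit $M$, then any strong limit is isomorphic to $M$. In particular, if the limit is a UHF algebra and some object has two embeddings into it that are not approximately unitarily equivalent, then there is no strong limit.*

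*Proof of Theorem B(3).* Take all finite metric spaces $X$ with at least two points and rational distances at most $1$. Add the spaces $X^+=X\sqcup\{*\}$, where $d(*,x)=1/\sqrt2$ for all $x\in X$.

Embeddings send rational parts into rational parts and stars to stars. We can therefore jointly embed, or amalgamate, the rational parts and then add a star. The class has countably many isomorphism types, so it is Fraïssé. Its limit can be built from a chain containing some $X^+$, and so it has an isolated point.

The Urysohn space of diameter $1$ is the completion of a chain of finite rational metric spaces. It is ultrahomogeneous and contains every finite metric space of diameter at most $1$. It is therefore a strong limit, and it has no isolated points. $\square$

## 4. Peano continua: Theorem C(1)

We begin with a criterion for recognizing limits and admissible embeddings.

**Lemma 4.1.** *Let $\mathcal K$ be a category of tracial algebras, and let $D=\overline{\bigcup B_k}$ be the limit of a chain in $\mathcal K$. Suppose the inner automorphisms of each $B_k$ are morphisms, and:*

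* *(i) every object has a morphism into some $B_k$;*
* *(ii) any two morphisms from one object into terms of the chain are approximately unitarily equivalent in $D$.*

*Then $\mathcal K$ is Fraïssé with limit $D$. An embedding $h$ of an object $A$ into $D$ is admissible if and only if $h\approx e$, where $e$ is a morphism as in (i).*

*Proof.* JEP and (S) follow from (i). For NAP, let $f_i:A\to C_i$ be morphisms and choose morphisms $e_i:C_i\to B_k$. By (ii), $e_1f_1\approx e_2f_2$. The unitaries of $\bigcup B_l$ are dense in those of $D$. So for a suitable unitary $u\in B_l$, $l\ge k$, the morphisms $\operatorname{Ad}u\circ e_1$ and $e_2$ give the required near amalgam in $B_l$. Condition (C) holds because norms are bounded along Cauchy sequences and $*$-polynomials are uniformly continuous on bounded sets, with moduli independent of the algebra.

If $u\in B_k$ is unitary, $\operatorname{Ad}u$ restricts to a morphism of each later term, so it preserves types. By continuity every inner automorphism of $D$ is admissible. Hence $h\approx e$ implies that $h$ is admissible.

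Conversely, let $h$ be admissible, $a$ a tuple in $A$, and $\varepsilon>0$. Choose $b$ in some $B_l$ with $\|ha-b\|<\varepsilon$. By Lemma 2.1 there are morphisms $f:A\to C$ and $g:B_l\to C$ with $\|fa-gb\|<\varepsilon$. By (i) we may take $C=B_m$. By (ii) there are unitaries $u,v\in D$ with
$$\|ug(b)u^*-b\|<\varepsilon,\qquad\|ve(a)v^*-fa\|<\varepsilon.$$
Then $\|uv\,e(a)(uv)^*-ha\|<4\varepsilon$. Thus $h\approx e$. It follows that $D$ is a limit. $\square$

Let $\lambda$ be Lebesgue measure on $[0,1]$. The following replaces the Hilbert curve used in [M1].

**Lemma 4.2.** *Let $m$ be a fully supported Borel probability measure on a Peano continuum $Y$, and let $y_0,y_1\in Y$. There is a continuous path $\gamma:[0,1]\to Y$ from $y_0$ to $y_1$ with $\gamma_*\lambda=m$.*

*Proof.* Schoenfeld [S] proved that there is a continuous surjection $\gamma_0:[0,1]\to Y$ with $(\gamma_0)_*\lambda=m$. Choose $s_i$ with $\gamma_0(s_i)=y_i$. Travel in $[0,1]$ from $s_0$ to $0$, then to $1$, then to $s_1$. At position $s$, use speed equal to the number of these three legs that cover $s$. This defines a piecewise linear $\lambda$-preserving map $\beta:[0,1]\to[0,1]$. Put $\gamma=\gamma_0\beta$. $\square$

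Next comes a standard use of Hall's marriage theorem; compare [M1, Lemma 5.3].

**Lemma 4.3.** *Let $\mu$ be a fully supported probability measure on a compact connected metric space $X$. Suppose the empirical measures $\alpha_l,\beta_l$ of tuples $(x^l_j)_{j\le k_l}$, $(y^l_j)_{j\le k_l}$ both converge weakly to $\mu$. Then, after reordering the tuples, $\max_j d(x^l_j,y^l_j)\to0$.*

*Proof.* Fix $\delta>0$ and a finite cover of $X$ by closed sets of diameter less than $\delta$. Let $S$ be a nonempty union of members of the cover, and $S'$ its open $\delta$-neighbourhood. If $S\ne X$, then $S'\setminus S$ is open, and is nonempty by connectedness. Hence
$$\limsup\alpha_l(S)\le\mu(S)<\mu(S')\le\liminf\beta_l(S').$$
So for large $l$ we have $\alpha_l(S)\le\beta_l(S')$ for all these finitely many sets, including $S=X$.

Given a nonempty set $J$ of indices, apply this to the union of the members meeting $\{x_j^l:j\in J\}$. At least $|J|$ of the $y^l_i$ lie within $2\delta$ of that set. Hall's theorem gives a matching with displacement less than $2\delta$. $\square$

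Choose a strictly increasing sequence $n_0\mid n_1\mid\cdots$ of divisors of $\nu$ such that every divisor of $\nu$ divides some $n_k$. Let $B_k=C([0,1],M_{n_k})$ with the Lebesgue trace. As in [M1], connect $B_k$ to $B_{k+1}$ by
$$f\longmapsto\Bigl(s\mapsto\bigoplus_{c=1}^m f\bigl(\tfrac{s+c-1}{m}\bigr)\Bigr),\qquad m=n_{k+1}/n_k.$$
Up to a permutation of blocks, the map $B_k\to B_l$ is given by the same formula with $m=n_l/n_k$. The distance from the image of $f$ to the constant $\bigoplus_c f(c/m)$ tends to $0$ as $l\to\infty$. So the constant functions are dense in the inductive limit, which is $M_\nu=\overline{\bigcup M_{n_k}}$.

Let $X$ be a Peano continuum and $A\subset C(X,M_d)$ a C\*-subalgebra containing $C(X)1$. Give $A$ the trace $\tau_\mu(a)=\int\operatorname{tr}a(x)\,d\mu(x)$, where $\mu$ has full support and $\operatorname{tr}$ is normalized. Call a unital finite-dimensional representation of $A$ *regular* if it is unitarily equivalent to a direct sum of evaluations $\operatorname{ev}_x:A\to M_d$. For $\varphi:A\to B_k$, write $\varphi_t(a)=\varphi(a)(t)$.

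**Lemma 4.4.** *If $\varphi,\psi:(A,\tau_\mu)\to B_k$ are embeddings and all $\varphi_t,\psi_t$ are regular, then $\varphi\approx\psi$ in $M_\nu$.*

*Proof.* As a map into $M_\nu$, $\varphi$ is the pointwise limit of the representations
$$\Phi_l=\bigoplus_{c=1}^m\varphi_{c/m}:A\to M_{n_l},\qquad m=n_l/n_k,$$
with blocks ordered as in the connecting map. Write $\Phi_l\cong\bigoplus_{j\le n_l/d}\operatorname{ev}_{x^l_j}$. For $g\in C(X)$, the number $\operatorname{tr}\Phi_l(g1)$ is a Riemann sum for
$$\int_0^1\operatorname{tr}\varphi_t(g1)\,dt=\int g\,d\mu.$$
So the empirical measures of $(x^l_j)$ converge to $\mu$. The same holds for the representations $\Psi_l$ obtained from $\psi$. By Lemma 4.3 and uniform continuity, there are unitaries $u_l\in M_{n_l}$ with $\|u_l\Phi_l(a)u_l^*-\Psi_l(a)\|\to0$ for every $a\in A$. $\square$

Only finitely many fibres of $\varphi$ are used at a time. This is why no continuous diagonalization is needed.

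*Proof of Theorem C(1).* Every faithful trace on $C(X,M_n)$ is $\tau_\mu$ for a fully supported $\mu$. Composition with a path from Lemma 4.2, followed by an amplification, embeds this algebra in some $B_k$. All its unital finite-dimensional representations are regular. So Lemma 4.4 gives hypothesis (ii) of Lemma 4.1, and that lemma applies. $\square$

Every map constructed in this proof is diagonalizable. The proof therefore works for any subcategory containing the $B_k$ and all diagonalizable embeddings between its objects. This includes Masumoto's category [M1, Theorem 5.4].

**Remark 4.5.** No other connected spaces can be added while keeping the interval algebras cofinal. Suppose $X$ is a compact connected metric space and $\varphi:C(X)\to C([0,1],M_N)$ is unital and injective. The spectrum $E_t\subset X$ of $\varphi_t$ has at most $N$ points and is Hausdorff-continuous in $t$. By injectivity these sets cover $X$.

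For a closed interval $J$, every nonempty clopen subset of the compact set $E_J=\bigcup_{t\in J}E_t$ meets every $E_t$ with $t\in J$. So $E_J$ has at most $N$ components. If $J$ is short, $E_J$ lies within $\delta$ of a set of $N$ points, and its components have diameter at most $2N\delta$. Thus $X$ is a finite union of arbitrarily small continua. By Sierpiński's theorem it is a Peano continuum.

## 5. An explicit counterexample: Theorem B(2)

Take $\nu=2\cdot3^\infty$ and $n_k=2\cdot3^k$. Let
$$I=\{f\in C([0,1],M_2):f(0),f(1)\in\mathbb C1\}\subset B_0,$$
with the Lebesgue trace. Let $\mathcal E=\{I,B_0,B_1,\dots\}$, with all embeddings. These algebras are finitely generated; for instance, $I$ is generated by $1$, $x1$ and $x(1-x)e_{12}$.

The irreducible representations of $I$ are the $\operatorname{ev}_x$ with $0<x<1$ and two characters $\chi_0,\chi_1$, where $\operatorname{ev}_i=\chi_i\oplus\chi_i$. In a representation $\rho$ of even dimension, the multiplicities of $\chi_0$ and $\chi_1$ have the same parity. Put
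$$v(x)=\operatorname{diag}(e^{\pi ix},e^{-\pi ix}),\qquad v\in I.$$
Then $\det\rho(v)=1$ if the multiplicities are even, that is, if $\rho$ is regular. Otherwise $\det\rho(v)=-1$. This sign is a concrete form of the mod $2$ K-theory invariant of Dadarlat and Loring [DL].

**Step 1: $\mathcal E$ is Fraïssé with limit $M_\nu$.** Let $\varphi:I\to B_k$ be an embedding. The sign $\det\varphi_t(v)$ is continuous in $t$, hence constant. If it were $-1$, every $\varphi_t$ would contain $\chi_1$. Trace preservation would then give $\int g\,d\lambda\ge g(1)/n_k$ for every continuous $g\ge0$, which is false. So all $\varphi_t$ are regular, and Lemmas 4.4 and 4.1 apply.

**Step 2: a second embedding of $I$.** Define representations $\sigma_k:I\to M_{n_k}$ by the trapezoid rule:
$$\sigma_k=\chi_0\oplus\bigoplus_{j=1}^{3^k-1}\operatorname{ev}_{j/3^k}\oplus\chi_1.$$
Then
$$\sigma_k^{\oplus3}\cong\chi_0\oplus\operatorname{ev}_0\oplus\bigoplus_{j=1}^{3^k-1}\operatorname{ev}_{j/3^k}^{\oplus3}\oplus\operatorname{ev}_1\oplus\chi_1.$$
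Moving each evaluation point by at most $3^{-k-1}$ turns this into $\sigma_{k+1}$. So, after successively conjugating the $\sigma_k$ by unitaries of $M_{n_k}$, we have in $M_\nu$
$$\|\sigma_{k+1}(f)-\sigma_k(f)\|\le3^{-k-1}\operatorname{Lip}(f).$$
Lipschitz functions are dense in $I$. Hence $\sigma_k$ converges pointwise to a unital $*$-homomorphism $\sigma:I\to M_\nu$. It preserves the trace because trapezoid sums converge, so it is an embedding. Note that $\det\sigma_k(v)=-1$ for all $k$.

**Step 3: the sign is stable, uniformly in the dimension.** We use a winding number argument in the style of Exel and Loring [EL]. Let $G$ be the group of continuous paths in $SU(4)$ with both endpoints in $SU(2)\otimes1_2$. It is a group of unitaries of $M_2\otimes I$, and it contains $1_2\otimes v$. It is path connected, since $SU(2)$ is connected and $SU(4)$ is simply connected. Fix a path $(w_s)_{s\in[0,1]}$ in $G$ from $1$ to $1_2\otimes v$.

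Extend representations of $I$ to $M_2\otimes I$ entrywise. Checking irreducible representations shows that $\det\rho(w)=1$ for all $w\in G$ and all unital finite-dimensional $\rho$. Suppose $\rho,\rho':I\to M_N$ are unital and
$$\|\rho(w_s)-\rho'(w_s)\|<1\quad\text{for all }s.\tag{1}$$
With the principal logarithm and the unnormalized trace, the function
$$s\longmapsto\frac1{2\pi i}\operatorname{Tr}\log\bigl(\rho'(w_s)\rho(w_s)^*\bigr)$$
is continuous, integer-valued, and zero at $s=0$. At $s=1$ we get $2\operatorname{Tr}\log(\rho'(v)\rho(v)^*)=0$. Hence (1) implies $\det\rho(v)=\det\rho'(v)$.

**Step 4: conclusion.** As in Lemma 4.4, the inclusion $\iota:I\subset B_0\subset M_\nu$ is a pointwise limit of regular representations $\Phi_k:I\to M_{n_k}$. Suppose $\iota\approx\sigma$. The set $\{w_s\}$ is compact, and the unitaries of $\bigcup M_{n_k}$ are dense in those of $M_\nu$. So for large $k$ there is a unitary $u\in M_{n_k}$ such that $\operatorname{Ad}u\circ\Phi_k$ and $\sigma_k$ satisfy (1). Their signs are $1$ and $-1$, contradicting Step 3.

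Thus $\iota\not\approx\sigma$. By Corollary 3.3, $\mathcal E$ has no strong limit. $\square$

In [E], tracial algebras are encoded by their unit balls, with Lipschitz predicates for the norms and traces of $*$-polynomials. This gives the same embeddings and inductive limits, so $\mathcal E$ is a counterexample in that formalism too.

## 6. Counting embeddings: Theorem C(2) and C(3)

We use the following theorem of Carrión, Gabe, Schafhauser, Tikuisis and White.

**Classification theorem** [CGSTW, Theorem B]. *Let $A$ be a unital separable nuclear C\*-algebra satisfying the UCT. Let $D$ be unital, simple, separable, nuclear and $\mathcal Z$-stable. The unital injective $*$-homomorphisms $A\to D$, modulo $\approx$, correspond bijectively to the morphisms $\underline KT_u(A)\to\underline KT_u(D)$ that send traces on $D$ to faithful traces on $A$.*

Such a morphism consists of three maps:

* a unit-preserving morphism $\alpha\in\operatorname{Hom}_\Lambda(\underline K(A),\underline K(D))$ of total K-theory;
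* a homomorphism $\beta:\overline K_1^{\rm alg}(A)\to\overline K_1^{\rm alg}(D)$;
* a unital positive linear map $\gamma:\operatorname{Aff}T(A)\to\operatorname{Aff}T(D)$.

The maps $\alpha_0$ and $\gamma$ must respect the pairing of $K_0$ with traces. The remaining compatibility conditions are equalities of maps into $\overline K_1^{\rm alg}(D)$ or $K_1(D)$. They include compatibility with Thomsen's exact sequence [T, CGSTW]
$$0\to\operatorname{Aff}T(A)/\overline{\operatorname{im}K_0(A)}\to\overline K_1^{\rm alg}(A)\to K_1(A)\to0.\tag{2}$$
The UCT and the multicoefficient theorem [DL] give an exact sequence
$$0\to\frac{\operatorname{Ext}(K_*(A),K_{*+1}(D))}{\operatorname{Pext}(K_*(A),K_{*+1}(D))}\to\operatorname{Hom}_\Lambda(\underline K(A),\underline K(D))\to\operatorname{Hom}(K_*(A),K_*(D))\to0.\tag{3}$$
Both $M_\nu$ and $\mathcal Z$ satisfy the hypotheses on $D$ [JS]. Each has a unique trace and $K_1=0$, and their traces identify $K_0$ with $\mathbb Q_\nu$ and $\mathbb Z$ respectively.

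**Proposition 6.1.** *Let $(A,\tau)$ be a nuclear tracial algebra satisfying the UCT.*

1. *If $(A,\tau)$ embeds in $M_\nu$, its embeddings modulo $\approx$ are in bijection with $\operatorname{Hom}(\operatorname{Tor}K_1(A),\mathbb Q/\mathbb Q_\nu)$.*
2. *If $K_1(A)=0$, any two embeddings $(A,\tau)\to\mathcal Z$ are approximately unitarily equivalent.*

*Proof.* In both cases $\tau$ determines $\gamma$ and $\alpha_0$, and $\alpha_1=0$.

For part 1, $\mathbb Q_\nu$ is dense in $\mathbb R$, so sequence (2) gives $\overline K_1^{\rm alg}(M_\nu)=0$. Thus $\beta=0$ and the remaining compatibility conditions are vacuous. By sequence (3), the classes of embeddings correspond to a coset of $\operatorname{Ext}(H,\mathbb Q_\nu)/\operatorname{Pext}(H,\mathbb Q_\nu)$, where $H=K_1(A)$.

Put $T=\operatorname{Tor}H$, and recall that $\operatorname{Pext}=\bigcap_n n\operatorname{Ext}$ [F, §53]. Consider the exact sequence
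$$\operatorname{Ext}(H/T,\mathbb Q_\nu)\to\operatorname{Ext}(H,\mathbb Q_\nu)\to\operatorname{Ext}(T,\mathbb Q_\nu)\to0.$$
The first group is divisible because $H/T$ is torsion-free, so its image lies in $\operatorname{Pext}$. The sequence $0\to\mathbb Q_\nu\to\mathbb Q\to\mathbb Q/\mathbb Q_\nu\to0$ identifies the last group with $\operatorname{Hom}(T,\mathbb Q/\mathbb Q_\nu)$. Since $T$ is torsion, no nonzero element of this group is divisible by every positive integer. So $\operatorname{Pext}(H,\mathbb Q_\nu)$ is exactly the kernel of the map onto it. This proves part 1.

For part 2, the left term of (3) vanishes because $K_1(A)=K_1(\mathcal Z)=0$. So $\alpha$ is determined. By (2), $\operatorname{Aff}T(A)$ maps onto $\overline K_1^{\rm alg}(A)$, so $\gamma$ determines $\beta$. The two embeddings therefore have the same invariant. $\square$

*Proof of Theorem C(2) and C(3).* Automorphisms of $M_\nu$ are approximately inner, so approximate conjugacy coincides with $\approx$. Part (2) follows from Proposition 6.1 and Lemma 4.1.

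By Corollary 3.3, a strong limit exists exactly when all the groups in part (2) vanish, and it is then $M_\nu$. Now
$$\mathbb Q/\mathbb Q_\nu\cong\bigoplus_{p^\infty\nmid\nu}\mathbb Z(p^\infty)$$
is injective. A torsion group therefore has a nonzero homomorphism into it exactly when it has $p$-torsion for one of these primes. This proves the criterion in (3). For the last assertion, the finite complex $S^2\cup_p e^3$ is a Peano continuum with $K^1=\mathbb Z/p$. $\square$

## 7. Tensor products: Theorem D

Recall that
$$Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q):f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}.$$
We use the following known fact from [E, M2], stated in this form as condition $(*)$ in the introduction of [G]. The algebra $\mathcal Z$ is the limit of a chain $(Z_k)$ of prime dimension drop algebras with faithful traces, such that every prime dimension drop algebra with a faithful trace embeds, preserving the trace, in some $Z_k$.

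**Lemma 7.1.** *Every tracial algebra $(A,\tau)$ in Theorem D embeds in a prime dimension drop algebra with the Lebesgue trace.*

*Proof.* Put $X=X_0\times[0,1]^r$ and $d=\prod p_iq_i$. Then $C(X)1\subset A\subset C(X,M_d)$. Each fibre $\operatorname{ev}_x(A)$ is a full matrix algebra, unitally contained in $M_d$.

Irreducible representations and extreme traces restrict to point evaluations on the central subalgebra $C(X)$, so they factor through fibres. This has two consequences. First, $\tau=\tau_\mu$ for a probability measure $\mu$ on $X$, which has full support since $\tau$ is faithful. Second, $\sigma^{\oplus d}$ is regular for every unital finite-dimensional representation $\sigma$. Indeed, an irreducible $\sigma$ of dimension $e$ satisfies $\sigma^{\oplus d/e}\cong\operatorname{ev}_x$ for some $x$.

The corners of $[0,1]^r$ give representations of every dimension $e_1\cdots e_r$ with $e_i\in\{p_i,q_i\}$. These dimensions have greatest common divisor $1$, since for any prime we can choose all the $e_i$ not divisible by it. So every sufficiently large integer is the dimension of a unital representation. Choose one, $\sigma:A\to M_P$, with $P$ coprime to $d$.

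Fix $x\in X$. Both
$$\sigma\otimes1_d,\quad 1_P\otimes\operatorname{ev}_x\ :\ A\to M_P\otimes M_d$$
are regular. Let $Y=U(Pd)\times X^P$. This is a Peano continuum, and $m=\text{Haar}\times\mu^P$ has full support on it. For $y=(u,x_1,\dots,x_P)\in Y$, put
$$\rho_y(a)=u\operatorname{diag}(a(x_1),\dots,a(x_P))u^*.$$
By regularity there are $y_0,y_1\in Y$ with $\rho_{y_0}=\sigma\otimes1_d$ and $\rho_{y_1}=1_P\otimes\operatorname{ev}_x$.

Take a path $\gamma$ from $y_0$ to $y_1$ as in Lemma 4.2, and define $\varphi(a)(t)=\rho_{\gamma(t)}(a)$. The choice of endpoints shows that $\varphi$ maps into $Z_{P,d}$. Moreover,
$$\int_0^1\operatorname{tr}\varphi(a)(t)\,dt=\int_Y\operatorname{tr}\rho_y(a)\,dm(y)=\tau_\mu(a).$$
So $\varphi$ preserves the trace, and is injective because $\tau$ is faithful. $\square$

*Proof of Theorem D.* Lemma 7.1 gives hypothesis (i) of Lemma 4.1 for the chain $(Z_k)$.

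Every object $A$ is subhomogeneous, so it is nuclear and satisfies the UCT. For coprime $p,q$ we have $K_0(Z_{p,q})=\mathbb Z$ and $K_1(Z_{p,q})=0$ [JS]. The Künneth formula therefore gives $K_1(A)=K^1(X_0)=0$. By Proposition 6.1, *all* embeddings $A\to\mathcal Z$ are approximately unitarily equivalent.

This gives hypothesis (ii), so the class is Fraïssé with limit $\mathcal Z$. It also shows that every embedding of an object into $\mathcal Z$ is admissible, and that $\mathcal Z$ is a strong limit. $\square$
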